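\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\wot}{\textsc{wot}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\LG}{\mathfrak{L}_G}
\newcommand{\Alg}{\operatorname{Alg}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title[Nest representations of least dimension]{Nest representations of least dimension\\ for directed graph algebras}
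\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davidson and Katsoulis showed that the free semigroupoid algebra $\LG$ of a countable directed graph $G$ has enough finite dimensional nest representations to separate its points. We give a short proof that requires no analysis of the graph. Among the representations of $G$ that do not annihilate a given homogeneous element, every one of least dimension generates a nest algebra. It follows that an element with a non-zero Fourier coefficient in degree $n$ is detected in dimension at most $n+1$.

We also give short proofs of their criteria for separation by irreducible and by upper triangular representations, and for the existence of a faithful nest representation.
\end{abstract}

\maketitle

\section{Introduction}

Nest representations were introduced by Lamoureux \cite{Lam}, and they serve non-selfadjoint operator algebras much as irreducible representations serve C*-algebras. The basic result for directed graphs is due to Davidson and Katsoulis \cite[Theorem 4.7]{DK}: the finite dimensional nest representations separate the points of the free semigroupoid algebra $\LG$ of Kribs and Power \cite{KrP}. Katsoulis \cite[Theorem 3.2]{Kat} later extended this to tensor algebras of topological graphs, by reducing to the discrete case, and applied it to local multipliers.

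The only proof known to us is the one in \cite{DK}, which builds the representations by hand. A path is cut along the transitive components of $G$, and each piece is completed to a cycle. The primitive roots of these cycles are shown to give irreducible representations, which are then joined by rank one operators. An extension of the dilation theorem of Jury and Kribs \cite{JK} carries the result over to $\LG$, and a Cauchy integral in several variables recovers the Fourier coefficient.

The proof given here uses none of these steps. We take a representation of least dimension which detects the given element, and put it in block triangular form. If two adjacent diagonal blocks were not linked, we could delete a block. If two diagonal blocks were equivalent, we could fold one onto the other. Both moves lower the dimension, so neither is possible, and this forces the range to be the whole block triangular algebra (Lemma~\ref{minimal}). The separation theorem follows at once, together with a bound on the dimension that does not depend on $G$ (Theorem~\ref{main}). The complete proof consists of Proposition~\ref{calculus}, Lemmas~\ref{scaling} and \ref{minimal}, and Theorem~\ref{main}. The only outside result it uses is the density theorem for finite dimensional representations.

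The two companion theorems of \cite{DK}, on irreducible and on upper triangular representations, take a few more lines each (Theorems~\ref{irreducible} and \ref{upper}). In the last section we reprove the characterization of the graphs that have a faithful nest representation (Theorem~\ref{faithful}) or a faithful irreducible one (Corollary~\ref{faithful_irred}). A Baire category argument replaces the operator ranges and the case analysis of \cite{DK}. We do not revisit the theorem of \cite{DK} on nests of order type $\bN$.

Several of our tools are borrowed. The functional calculus comes from Popescu's Poisson kernel \cite{Pop}, which Muhly and Solel \cite{MS} developed in a setting that includes graphs. The representations attached to a path and to a cycle are standard, and weighted versions appear in \cite{DK}. Expanding a polynomial along chains of simple blocks is a familiar device in the theory of polynomial identities \cite{GZ}. We have not found Lemma~\ref{minimal} in the literature.

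\begin{rem}
Every theorem below holds, with the same proof, for the tensor algebra $\cT^+(G)$ in place of $\LG$.
\end{rem}

\section{Notation and Background}

Throughout, $G$ is a countable directed graph with source and range maps $s$ and $r$. A path $p=e_n\cdots e_1$ is read from right to left and has length $|p|=n$. The vertices are the paths of length zero. A \textit{cycle} is a path of positive length with $s(p)=r(p)$, and a \textit{loop} is a cycle of length one. We write $x\to y$ if there is a path from $x$ to $y$, and call $G$ \textit{transitive} if this holds for all $x$ and $y$. A \textit{transitive component} is a maximal transitive subgraph. A \textit{cycle graph} consists of one cycle through distinct vertices. A transitive graph is \textit{strongly transitive} if it has an edge and is not a cycle graph.

Let $\cH_G$ have an orthonormal basis $\{\xi_q\}$ indexed by the paths. Put $L_p\xi_q=\xi_{pq}$ if $s(p)=r(q)$, and $L_p\xi_q=0$ otherwise. For a vertex $x$ we write $P_x=L_x$. The norm closure of the span of the $L_p$ is $\cT^+(G)$, and its \wot-closure is $\LG$. The Fourier coefficients of $A\in\LG$ are $a_p=\ip{A\xi_{s(p)},\xi_p}$. We have
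\begin{equation}\label{matrix}
 \ip{A\xi_q,\xi_u}=\begin{cases} a_p&\text{if } u=pq,\\ 0&\text{if $u$ is not of the form $pq$},\end{cases}
\end{equation}
since this holds for each $L_v$ and passes to linear combinations and \wot-limits. Thus $A$ is determined by its coefficients, and $|a_p|\le\|A\|$. Also $P_y\LG P_x\ne0$ exactly when $x\to y$.

The operators which leave invariant every member of a chain $\cN$ of closed subspaces form the \textit{nest algebra} $\Alg\cN$. Its invariant subspaces are again totally ordered \cite{Dav}. As in \cite{DK}, a \textit{nest representation} is one whose range is \wot-dense in a nest algebra, and it is \textit{irreducible} if that algebra is $\cB(\cH)$. In finite dimensions the range is therefore a full algebra of block triangular matrices. If the blocks are one dimensional, the representation is called \textit{upper triangular}. Representations of $\LG$ are understood to be weak-$*$ continuous, and those of $\cT^+(G)$ to be norm continuous. We write $kh^*$ for the operator $z\mapsto\ip{z,h}k$.

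The \textit{density theorem} \cite[Theorem 3.2.2]{Et} states that if $\rho_1,\dots,\rho_m$ are pairwise inequivalent irreducible representations of a unital complex algebra on finite dimensional spaces $\cK_i$, then $\bigoplus\rho_i$ maps the algebra onto $\bigoplus\cB(\cK_i)$. The case $m=1$ is Burnside's theorem.

\section{A functional calculus}

A \textit{representation $T$ of $G$} on $\cH$ consists of pairwise orthogonal projections $T_x$ with sum $I$, one for each vertex, and operators $T_e=T_{r(e)}T_eT_{s(e)}$, one for each edge. Put $T_p=T_{e_n}\cdots T_{e_1}$ for $p=e_n\cdots e_1$, and let $\|T\|_1=\sum_e\|T_e\|$.

\begin{prop}\label{calculus}
If $\|T\|_1<1$, then $\pi_T(A)=\sum_p a_pT_p$ defines a completely contractive, weak-$*$ continuous representation of $\LG$. It is \wot-continuous if $\dim\cH<\infty$.
\end{prop}

\begin{proof}
The sum over the vertices converges strongly. The rest converges absolutely, as $\sum_{|p|=n}\|T_p\|\le\|T\|_1^n$ for $n\ge1$. Let $\Phi(X)=\sum_eT_eXT_e^*$, so that $\|\Phi\|<1$. The operator $\Delta=(I-\Phi(I))^{1/2}$ commutes with each $T_x$. Define $V:\cH\to\cH_G\otimes\cH$ by $Vh=\sum_q\xi_q\otimes\Delta T_q^*h$. Then
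\[
 \|Vh\|^2=\sum_{n\ge0}\ip{(\Phi^n(I)-\Phi^{n+1}(I))h,h}=\|h\|^2 .
\]
By \eqref{matrix}, the coefficient of $\xi_q$ in $(A^*\otimes I)Vh$ is
\[
 \sum_{s(p)=r(q)}\bar a_p\,\Delta T_{pq}^*h=\Delta T_q^*\pi_T(A)^*h .
\]
So $(A^*\otimes I)V=V\pi_T(A)^*$. Hence $\pi_T$ is multiplicative and $\pi_T(A)=V^*(A\otimes I)V$, which gives the remaining claims.
\end{proof}

\section{Finite dimensional representations}

In this section, representations of $G$ are finite dimensional and have only finitely many $T_e\ne0$. The inner product plays no part in the constructions, since one can always be chosen to make the ranges of the $T_x$ orthogonal. Let $\fA(T)$ be the unital algebra $\spn\{T_p\}$. For $A\in\LG$ and $n\ge0$, consider the finite sum
\[
 A_n(T)=\sum_{|p|=n}a_pT_p .
\]

\begin{lem}\label{scaling}
If $A_n(T)\ne0$, then $\LG$ has a completely contractive, \wot-continuous representation $\pi$ with range $\fA(T)$ and $\pi(A)\ne0$.
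\end{lem}

\begin{proof}
Multiply each $T_e$ by a small $t>0$ and apply Proposition~\ref{calculus}. The range is $\fA(T)$, and $A$ is sent to $\sum_kt^kA_k(T)$. This power series has a non-zero coefficient, so it does not vanish for all small $t$.
\end{proof}

Let $w=e_n\cdots e_1$ be a path through the vertices $x_0,\dots,x_n$. Its \textit{string representation} acts on a basis $h_0,\dots,h_n$ by
\[
 T_x=\sum_{x_j=x}h_jh_j^*\qquad\text{and}\qquad T_e=\sum_{e_j=e}h_jh_{j-1}^* .
\]
It satisfies $A_n(T)h_0=a_wh_n$.

By a \textit{decomposition} of a representation $T$ we mean a direct sum $\cH=\cK_1\dotplus\dots\dotplus\cK_m$ in which each $\cK_i$ is invariant under the $T_x$, and the subspaces $\cK_i+\dots+\cK_m$ form a composition series for $\fA(T)$. The orthogonal differences of any composition series provide one. The blocks $T_e^{ji}:\cK_i\to\cK_j$ vanish for $j<i$, and the diagonal blocks form irreducible representations $T^i$ on the spaces $\cK_i$. For $i<j$ we call the family $(T^{ji}_e)_e$ the \textit{link} from $i$ to $j$.

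We begin with the irreducible case \cite[Theorem 4.4]{DK}, which is not needed for the general one.

\begin{thm}\label{irreducible}
The points of $\LG$ are separated by its finite dimensional irreducible representations if and only if each connected component of $G$ is transitive.
\end{thm}

\begin{proof}
The condition says that every edge lies on a cycle. If an edge $e$ lies on none, then $L_e\LG L_e=0$. So every representation onto a full matrix algebra annihilates $L_e$.

Conversely, assume the condition, and let $a_w\ne0$ with $|w|=n$. By Burnside's theorem and Lemma~\ref{scaling}, it suffices to find an irreducible representation of $G$ that does not annihilate $A_n$. If $n=0$, the string representation of $w$ will do. Otherwise choose a cycle $vw$, and form $T$ from its string representation by identifying the last basis vector with the first. Then $T_vA_n(T)h_0=a_wh_0$. So $T_vA_n(T)$ is not nilpotent, and hence $A_n(T^i)\ne0$ for some diagonal block $T^i$ in a decomposition of $T$.
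\end{proof}

The next lemma is the heart of the paper.

\begin{lem}\label{minimal}
Fix $A\in\LG$ and $n\ge0$. If $T$ has the least dimension among the representations with $A_n(T)\ne0$, then $\fA(T)$ is a nest algebra.
\end{lem}

\begin{proof}
Take any decomposition of $T$. Multiplying out the block matrices writes $A_n(T)$ as a sum of terms
\[
 a_p\,T_{e_n}^{i_ni_{n-1}}\cdots T_{e_1}^{i_1i_0},\qquad p=e_n\cdots e_1,\quad i_0\le\dots\le i_n .
\]
(For $n=0$ the terms are $a_xT_x^{i_0}$.) Let $F_J$ be the sum of the terms with $\{i_0,\dots,i_n\}=J$, and put $F=F_{\{1,\dots,m\}}$.

\smallskip
\textit{Step 1 (deleting). $F\ne0$. In particular, each link from $i$ to $i+1$ is non-zero.}

Let $J$ be a non-empty proper subset of $\{1,\dots,m\}$. Define a representation $S$ on $\bigoplus_{i\in J}\cK_i$ by keeping the diagonal blocks and the links between consecutive elements of $J$, and setting all other blocks to zero. The block of $A_n(S)$ from $\cK_{\min J}$ to $\cK_{\max J}$ is $F_J$. Since $S$ has smaller dimension than $T$, we get $F_J=0$. Thus $F=A_n(T)\ne0$.

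\smallskip
\textit{Step 2 (folding). The $T^i$ are pairwise inequivalent.}

Suppose that $T^i$ and $T^j$ are equivalent with $i<j$, and identify $\cK_j$ with $\cK_i$ so that $T^j=T^i$. Define a representation $S(t)$ on $\bigoplus_{k\ne j}\cK_k$ as the sum of the diagonal blocks $T^k$ for $k\ne j$ and the links from $k$ to $k+1$ for $1\le k<m$. The link from $j-1$ to $j$ now returns to $\cK_i$, and we multiply it by the scalar $t$.

Consider the block of $A_n(S(t))$ from $\cK_1$ to $\cK_m$. Its coefficient of $t$ is the sum of the terms that use the returning link exactly once. Before using that link, such a term cannot go from $j$ to $j+1$, since there is no way back. Afterwards it cannot go from $i$ to $i+1$, since it would need the returning link again to reach $\cK_m$. So it uses all $m-1$ links once each, in their original order, with diagonal blocks in between. These are exactly the terms of $F$. Hence $A_n(S(t))\ne0$ for some $t$, contrary to minimality.

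\smallskip
\textit{Step 3. $\fA(T)$ is the whole block triangular algebra.}

By Step 2 and the density theorem, the diagonal blocks of an element of $\fA(T)$ can be prescribed at will. Choose $D\in\fA(T)$ with diagonal blocks $I,2I,\dots,mI$. Replacing $D$ by $\sum_xT_xDT_x$, we may assume that it commutes with every $T_x$. Since $\prod_i(D-i)=0$, the eigenspaces of $D$ give a decomposition of $T$ with the same composition series. We take these as the $\cK_i$.

The idempotents onto the $\cK_i$ are now polynomials in $D$, so $\fA(T)$ contains every block of each of its elements. It therefore contains each $\cB(\cK_i)$. By Step 1, applied to the new decomposition, it also contains a non-zero operator from $\cK_i$ to $\cK_{i+1}$ for each $i<m$. These operators generate all block triangular matrices.
\end{proof}

The simplest instance of Step 2 occurs for a single loop. A $2\times2$ Jordan block with eigenvalue $\lambda$ detects $f'(\lambda)$, and it folds to the scalar $\lambda+t$, which detects $f(\lambda+t)$.

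We can now prove \cite[Theorem 4.7]{DK}, with a bound on the dimension.

\begin{thm}\label{main}
For every countable directed graph $G$, the points of $\LG$ are separated by its finite dimensional nest representations. More precisely, if $A\in\LG$ and $a_w\ne0$, then $\pi(A)\ne0$ for some completely contractive, \wot-continuous nest representation $\pi$ of dimension at most $|w|+1$.
\end{thm}

\begin{proof}
Let $n=|w|$. The string representation of $w$ has dimension $n+1$ and does not annihilate $A_n$. Take a representation of least dimension with $A_n(T)\ne0$, and apply Lemmas~\ref{minimal} and \ref{scaling}.
\end{proof}

The bound is attained by $A=L_w$ when the vertices of $w$ are distinct. The same argument also gives \cite[Theorem 4.10]{DK}.

\begin{thm}\label{upper}
The points of $\LG$ are separated by its upper triangular nest representations if and only if every vertex that lies on a cycle carries a loop.
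\end{thm}

\begin{proof}
Assume the condition, and let $a_w\ne0$ with $|w|=n$. Call a representation of $G$ triangular if its composition factors are one dimensional. String representations are triangular, so there is a triangular $T$ of least dimension with $A_n(T)\ne0$. In a decomposition of $T$, each $\cK_i$ lies in the range of $T_{x_i}$ for some vertex $x_i$. At each of these vertices $x$ that carries a loop, choose a loop $\ell$, and perturb the diagonal entries $T_\ell^{ii}$ with $x_i=x$ so that they are distinct. A small perturbation keeps $A_n(T)\ne0$.

Step 1 of Lemma~\ref{minimal} applies to every decomposition of $T$, since the representations $S$ used there are triangular. So there is an edge from each $x_i$ to $x_{i+1}$. If $T^i$ and $T^j$ were equivalent with $i<j$, then $x_i=x_j$ would lie on a cycle. It would thus carry a chosen loop $\ell$, and $T^{ii}_\ell\ne T^{jj}_\ell$, which is absurd. So the conclusion of Step 2 holds too. Step 3 and Lemma~\ref{scaling} now give the required representation.

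Conversely, let $u$ be a cycle at a vertex $x$ with no loop, and let $\pi$ map $\LG$ onto the upper triangular matrices. The diagonal entries of $\pi$ are distinct continuous characters. A character $\chi$ with $\chi(P_x)=1$ vanishes on every other $P_y$, and hence on every $L_e$. So at most one diagonal entry of the idempotent $\pi(P_x)$ equals $1$, and its rank is at most one. Thus $\pi(L_u)=\pi(P_x)\pi(L_u)\pi(P_x)$ is a multiple of $\pi(P_x)$. As it has zero diagonal, $\pi(L_u)=0$.
\end{proof}

\section{Faithful representations}

Call a vertex \textit{acyclic} if it lies on no cycle. We consider three conditions on $G$.
\begin{enumerate}
\item For all vertices $x$ and $y$, either $x\to y$ or $y\to x$.
\item No transitive component is a cycle graph.
\item There is at most one path from any acyclic vertex to another.
\end{enumerate}
These are the conditions of \cite[Theorem 5.9]{DK} in different words. Indeed, (1) says that the transitive components are totally ordered. Given (1), condition (3) says that only finitely many vertices lie between two acyclic ones, that they are all acyclic, and that the only edges among them are one from each to the next.

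Let $\cH_x=\bC$ if $x$ is acyclic and $\cH_x=\ell^2$ otherwise, each with its standard basis. Put $\cH=\bigoplus_x\cH_x$. Let $\cU$ be the set of representations $T$ on $\cH$ such that $T_x$ is the projection onto $\cH_x$, each $T_e$ is compact, and $\|T\|_1<1$. This is the open unit ball of a Banach space, so Baire's theorem applies to it. Call $T$ \textit{finite} if the operators $T_e$ have only finitely many non-zero matrix entries in total. The finite representations are dense in $\cU$.

\begin{lem}\label{generic_faithful}
If $(3)$ holds, then $\pi_T$ is faithful for all $T$ in a dense $G_\delta$ subset of $\cU$.
\end{lem}

\begin{proof}
For a path $w$ and $\varepsilon>0$, let $\cU(w,\varepsilon)$ consist of those $T$ for which there are vectors $h,k$ with
\[
 \sum_p|\ip{T_ph,k}-\delta_{p,w}|<\varepsilon .
\]
For such $T$, the equation $\pi_T(A)=0$ implies $|a_w|\le\varepsilon\|A\|$. So it suffices to show that each $\cU(w,\varepsilon)$ is open and dense. It is open because, for $\|T\|_1,\|T'\|_1\le c<1$ and $n\ge1$, telescoping gives
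\[
 \sum_{|p|=n}\|T_p-T'_p\|\le nc^{n-1}\|T-T'\|_1 .
\]

Let $T\in\cU$ be finite, and let $w=e_n\cdots e_1$ pass through $x_0,\dots,x_n$. Choose distinct basis vectors $g_j\in\cH_{x_j}$. When $x_j$ is not acyclic, take $g_j$ to be \textit{fresh}, meaning that it occurs in no non-zero entry of any $T_e$. For $1\le j\le n$, add $\eta g_jg_{j-1}^*$ to $T_{e_j}$, where $\eta$ is small and is chosen so that these $n$ entries become non-zero. Call the result $T'$.

We claim that the walk $g_0,\dots,g_n$ over $w$ is the only walk from $g_0$ to $g_n$ along non-zero entries of the $T'_e$. The only possible step out of a fresh $g_j$ is along $e_{j+1}$ to $g_{j+1}$, and the only possible step into it is along $e_j$ from $g_{j-1}$. This proves the claim if no $x_j$ is acyclic. Otherwise, let $x_a$ and $x_b$ be the first and last acyclic vertices of $w$. Any walk must begin with $g_0,\dots,g_a$ and end with $g_b,\dots,g_n$. In between it lies over a path from $x_a$ to $x_b$. By (3) this path is unique, so it meets no cycle and the spaces along it are one dimensional. This proves the claim.

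Hence $\ip{T'_pg_0,g_n}$ is non-zero precisely when $p=w$. Taking $h=g_0$ and $k$ a suitable multiple of $g_n$, we get $T'\in\cU(w,\varepsilon)$.
\end{proof}

\begin{lem}\label{generic_dense}
If $(2)$ holds, then for all $T$ in a dense $G_\delta$ subset of $\cU$, the norm closure of $\spn\{T_p\}$ contains the matrix units of every $\cB(\cH_x)$.
\end{lem}

\begin{proof}
There is nothing to prove for acyclic $x$. Fix a vertex $x$ on a cycle and a matrix unit $E$ of $\cB(\cH_x)$. The condition $\operatorname{dist}(E,\spn\{T_p\})<\varepsilon$ is open. So it suffices to approximate each finite $T\in\cU$ by representations whose span contains $E$.

Let $c$ be a shortest cycle at $x$. By (2), the transitive component of $x$ has an edge $f$ which is not in $c$. Shortest paths from $x$ to $s(f)$ and from $r(f)$ to $x$ give a cycle $c'$ at $x$ that uses $f$ exactly once. For each $y$ on a cycle, let $\cM_y\cong\bC^k$ be spanned by the first $k$ basis vectors of $\cH_y$. Take $k$ so large that $E$ and the $T_e$ involve no later basis vectors.

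Define $S$ as follows. For each edge $e$ of $c$ or $c'$, let $S_e$ be a $k\times k$ matrix from $\cM_{s(e)}$ to $\cM_{r(e)}$. One edge of $c$ receives $D=\diag(1,\dots,k)$, the edge $f$ receives the matrix $Z$ with all entries $1$, and the others receive the identity. All remaining entries of the $S_e$ are zero. Then $S_c=D$ and $S_{c'}=D^aZD^b$ for some $a,b\ge0$, and these two matrices generate $\cB(\cM_x)$. So some $k^2$ products of them are linearly independent.

The corresponding products for $(1-t)T+tS$ lie in $\cB(\cM_x)$ and are polynomials in $t$. Their determinant, as $k^2$ vectors in $\cB(\cM_x)$, is non-zero at $t=1$. Hence, for all but finitely many $t$, they span $\cB(\cM_x)$, which contains $E$. Let $t$ tend to $0$.
\end{proof}

\begin{thm}\label{faithful}
The algebra $\LG$ has a faithful nest representation if and only if $G$ satisfies $(1)$, $(2)$ and $(3)$.
\end{thm}

\begin{proof}
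Assume the conditions, and choose $T$ in both of the dense $G_\delta$ sets above. Then $\pi_T$ is faithful, and the \wot-closure of its range contains every $\cB(\cH_x)$. If $w$ is a path from $x$ to $y$, then $T_w\ne0$, so the closure contains $\cB(\cH_x,\cH_y)$. Hence it consists of all $X$ such that $T_yXT_x=0$ unless $x\to y$. These are the operators that leave invariant each of the subspaces $\bigoplus\{\cH_y:x\to y\}$, and by (1) these subspaces form a chain.

Conversely, let $\pi$ be faithful with range \wot-dense in $\cT=\Alg\cN$, acting on a space $\cK$. The idempotents $Q_x=\pi(P_x)$ are non-zero, and $\pi(P_y\LG P_x)$ is \wot-dense in $Q_y\cT Q_x$. For any $x$ and $y$, the closed spans of $\cT Q_x\cK$ and $\cT Q_y\cK$ are invariant, so one contains the other. If the first contains the second, then $Q_y\cT Q_x\ne0$, and so $x\to y$. This proves (1).

Suppose that $x$ is acyclic or that its transitive component is a cycle graph. Then $P_x\LG P_x$ is commutative, and so is $Q_x\cT Q_x$. If an operator $X$ on $Q_x\cK$ leaves invariant the subspaces $Q_xN=N\cap Q_x\cK$ for $N\in\cN$, then $XQ_x\in Q_x\cT Q_x$. So the nest algebra of this chain is commutative, which forces $\dim Q_x\cK=1$. By faithfulness, $P_y\LG P_x$ has dimension at most one for any two such vertices $x$ and $y$. Taking $y=x$ gives (2), and taking $x$ and $y$ acyclic gives (3).
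\end{proof}

Finally we recover \cite[Theorem 5.6]{DK}.

\begin{cor}\label{faithful_irred}
Suppose that $G$ has an edge. Then $\LG$ has a faithful irreducible representation if and only if $G$ is strongly transitive.
\end{cor}

\begin{proof}
A strongly transitive graph satisfies (1)--(3), and the nest constructed above is trivial. Conversely, if $\cT=\cB(\cK)$, then $Q_y\cT Q_x\ne0$ for all $x$ and $y$. So $G$ is transitive, and by (2) it is not a cycle graph.
\end{proof}

\end{document}
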